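\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\hat L^{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NLS}{\mathrm{NLS}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Minimal non-scattering solution via weak limits]
{A short construction of a minimal non-scattering solution to the mass-subcritical generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
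We give a short proof of the theorem of Masaki and Segata on minimal non-scattering solutions to the mass-subcritical generalized Korteweg--de Vries (gKdV) equation in $\La$. The scattering norm of a solution is carried by boundedly many space-time tubes, and on each tube a sequence of solutions has a limit which solves gKdV or the nonlinear Schr\"odinger equation. No stability theory and no approximate solution is needed. The proof covers $5/3<\alpha<2$, and it also works when minimality is measured by the $\La$ norm itself. We assume the comparison with the Schr\"odinger threshold that is used in the original proof; the original statement prints it with the opposite sign in one exponent.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns real-valued solutions to
\begin{equation}\tag{gKdV}\label{gKdV}
\pt_tu+\pt_x^3u=\mu\pt_x(|u|^{2\alpha}u),\qquad t,x\in\R,
\end{equation}
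where $\mu=\pm1$ and the power is mass-subcritical, $\alpha<2$. The scaling of the equation preserves the norm $\|f\|_{\La}=\|\hat f\|_{L^{\alpha'}}$, where $1/\alpha+1/\alpha'=1$. For $\alpha>8/5$, Masaki and Segata \cite{MS1} proved local well-posedness and small data scattering in $\La$. We write $\mathcal S_\pm$ for the set of real data whose solution exists as $t\to\pm\infty$ and has a limit $\lim_{t\to\pm\infty}e^{t\pt_x^3}u(t)$ in $\La$.

In \cite{MS2} the same authors asked whether there is a smallest solution which does not scatter. They measure size as follows.

\begin{definition}
Let $\mathcal D=\{[k2^j,(k+1)2^j)\mid j,k\in\Z\}$ and $\alpha'<\sigma<\infty$. Set
\[
\Sigma(f,\zeta)=\sum_{\tau\in\mathcal D+\zeta}\Big(|\tau|^{\frac12-\frac1\alpha}\|\hat f\|_{L^2(\tau)}\Big)^{\sigma},
\qquad
\ell(f)=\inf_{\zeta\in\R}\Sigma(f,\zeta)^{1/\sigma}.
\]
\end{definition}

Rapidly oscillating solutions to \eqref{gKdV} are governed by
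\begin{equation}\tag{NLS}\label{NLS}
i\pt_tv-\pt_x^2v=-\mu|v|^{2\alpha}v;
\end{equation}
see \cite{CCT,T,KKSV}. Let $\mathcal S_{\NLS}$ be the set of complex data whose solution to \eqref{NLS} is global and scatters in $\La$ in both time directions. With $B_M=\{f\mid\|f\|_{\La}\le M\}$, the two thresholds are
\[
d_+=\inf\{\ell(f)\mid f\in B_M\setminus\mathcal S_+\},\qquad
d_{\NLS}=\inf\{\ell(f)\mid f\in B_M\setminus\mathcal S_{\NLS}\}.
\]
Data for \eqref{gKdV} are always understood to be real. The equations are linked by the constant
\begin{equation}\label{C0}
C_0=\frac{2\Gamma(\alpha+\frac32)}{3\sqrt\pi\,\Gamma(\alpha+2)}=\frac1{3\pi}\int_0^{2\pi}|\cos\theta|^{2\alpha+2}\,d\theta .
\end{equation}
The integral shows that $C_0<1/4$ for $\alpha>1$.

The main theorem of \cite{MS2} says that $d_+$ is attained if it is small enough compared with $d_{\NLS}$. The proof follows the scheme of Kenig and Merle \cite{KM}, as adapted to the mass-critical gKdV equation by Killip, Kwon, Shao and Visan \cite{KKSV} on the basis of Shao's profile decomposition \cite{Sh}. One decomposes the data, superposes the nonlinear profiles, builds corrected approximate solutions out of solutions to \eqref{NLS}, and concludes by the long time stability of both equations. The sequel \cite{MS3} uses the same scheme for a different minimization problem, posed in a space where oscillating profiles do not occur. Our purpose is to prove the theorem of \cite{MS2} without these constructions.

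\subsection{Main results}

\begin{theorem}\label{main}
Let $5/3<\alpha<2$ and $\alpha'<\sigma<\infty$, and let $M>0$ satisfy $B_M\setminus\mathcal S_+\ne\emptyset$. Assume that
\begin{equation}\label{hyp}
2^{1-\frac1\sigma}C_0^{\frac1{2\alpha}}\,d_+<d_{\NLS}.
\end{equation}
Then \eqref{gKdV} has a solution $u_c$ with $u_c(0)\notin\mathcal S_+$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $u_c(0)\in B_M$ and $\ell(u_c(0))=d_+$;
\item[(b)] $u_c(0)\in\mathcal S_-$, and $u_{c,-}=\lim_{t\to-\infty}e^{t\pt_x^3}u_c(t)$ satisfies $u_{c,-}\in B_M$ and $\ell(u_{c,-})=d_+$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{MS2}, where the parameters are restricted to $\frac32+\sqrt{7/60}<\alpha<2$ and $\alpha'<\sigma<\frac{3\alpha(5\alpha-8)}{2(3\alpha-4)}$. (Numbering in \cite{MS1,MS2} refers to the arXiv versions.)

\begin{remark}[The constant in the hypothesis]
In \cite{MS2} the hypothesis is printed as $d_+<2^{1-1/\sigma}C_0^{-1/(2\alpha)}d_{\NLS}$, whereas \eqref{hyp} reads $d_+<2^{1/\sigma-1}C_0^{-1/(2\alpha)}d_{\NLS}$. The printed condition is weaker, and we do not prove the theorem under it. Nor does the argument of \cite{MS2}: at the beginning of Section 8 there, the hypothesis is invoked precisely as the inequality \eqref{hyp}. We therefore regard the printed exponent as a misprint. As a check, put formally $\alpha=\sigma=2$. Then $C_0=5/24$ and \eqref{hyp} becomes $d_+^2<\sqrt{6/5}\,d_{\NLS}^2$. This is the constant of \cite{T,KKSV}, with which the hypothesis of \cite{MS2} is meant to agree.
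\end{remark}

The problem first posed in \cite{MS2} concerns $\widetilde d=\inf\{\|f\|_{\La}\mid f\notin\mathcal S_+\}$. It was replaced there by the problem for $d_+$ because the $\La$ norm has no Pythagorean decomposition. Our proof applies to both. Let $\widetilde d_{\NLS}=\inf\{\|f\|_{\La}\mid f\notin\mathcal S_{\NLS}\}$.

\begin{theorem}\label{main2}
Let $5/3<\alpha<2$ and assume $(4C_0)^{\frac1{2\alpha}}\widetilde d<\widetilde d_{\NLS}$. Then \eqref{gKdV} has a solution $u_c$ with $u_c(0)\notin\mathcal S_+$ such that either $\|u_c(0)\|_{\La}=\widetilde d$, or $u_c$ scatters backward to a function of norm $\widetilde d$.
\end{theorem}

The idea is to take limits of true solutions instead of constructing approximate ones. We stop a sequence of non-scattering solutions when their scattering norm reaches a large number $K$. All their space-time norms are then bounded, and the scattering norm is carried by finitely many tubes. On each tube the solutions converge to a solution of \eqref{gKdV} or \eqref{NLS}, which is determined by a weak limit of the data. If all such limits scattered, their sizes would bound $K$. So one of them does not scatter, and it is minimal by lower semicontinuity.

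Several ingredients have earlier sources. The tube lemma for free waves is due to Bourgain \cite{B} in the Schr\"odinger case; see also \cite{BV}. Nonlinear profiles go back to Bahouri and G\'erard \cite{BG}. Rusin and \v Sver\'ak \cite{RS} obtained minimal data for the Navier--Stokes equations from weak limits of solutions. Frank and Sabin \cite{FS} used local compactness of oscillating free Airy waves, and averaging over the fast phase, for a linear extremal problem. The Fourier expansion of the nonlinearity is taken from \cite{MS2}. Apart from classical harmonic analysis, we quote only the local theory of \cite{MS1}; no result of \cite{MS2} is used.

Section \ref{sec:basic} collects notation and the local theory. In Section \ref{sec:proof} we state three tools and deduce the main theorems. The tools are proved in Sections \ref{sec:dec}, \ref{sec:tubes} and \ref{sec:limit}. The appendix treats the properties of $\ell$.

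\section{Notations and basic facts}\label{sec:basic}

From now on $5/3<\alpha<2$. We write
\[
\|f\|=\|f\|_{\La},\quad F(u)=|u|^{2\alpha}u,\quad A(t)=e^{-t\pt_x^3},\quad p=\tfrac{5\alpha}2,\quad q=2p,\quad \beta=2C_0^{\frac1{2\alpha}}.
\]
The projection of $u$ onto positive spatial frequencies is $u^+$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Let $\frac1{p_1}=\frac15-\frac1{3\alpha}$ and $\frac1{q_1}=\frac35-\frac1{3\alpha}$. On $I\times\R$ we use the norms
\[
\|u\|_{S(I)}=\|u\|_{L^p_xL^q_t},\quad
\|u\|_{L(I)}=\||\pt_x|^{\frac1{3\alpha}}u\|_{L^{3\alpha}_{t,x}},\quad
\|G\|_{N(I)}=\||\pt_x|^{\frac1{3\alpha}}G\|_{L^{p_1'}_xL^{q_1'}_t},
\]
and we omit $I$ when $I=\R$. Since $q=2p$, the subadditivity of the square root and the reverse Minkowski inequality in $L^{1/2}_x$ give
\begin{equation}\label{lattice}
\Big\|\max_j|h_j|\Big\|_S^p\le\sum_j\|h_j\|_S^p,\qquad
\sum_j\|\one_{E_j}h\|_S^q\le\|h\|_S^q\quad(E_j\text{ disjoint}).
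\end{equation}

\subsection{Strichartz estimates and local theory}

The following facts are, in order, Propositions 2.1, 2.5 and 3.4, Lemma 3.3, and Theorems 1.2, 1.8 and 1.9 of \cite{MS1}.

\begin{proposition}\label{local}
{\rm(i)} If $0\le\frac1a<\frac14$, $0\le\frac1b<\frac12-\frac1a$ and $\frac1r=\frac2a+\frac1b$, then
\[
\||\pt_x|^{\frac2b-\frac1a}A(t)f\|_{L^a_xL^b_t}\lesssim\|f\|_{\hat L^r}.
\]
In particular, $\|A(t)f\|_{S\cap L}\lesssim\|f\|$.

{\rm(ii)} For $t_0\in I$,
\[
\Big\|\int_{t_0}^tA(t-t')\pt_xG\,dt'\Big\|_{L^\infty_t(I;\La)\cap S(I)\cap L(I)}\lesssim\|G\|_{N(I)}.
\]

{\rm(iii)} On any interval, $\|F(u)\|_N\lesssim\|u\|_S^{2\alpha}\|u\|_L$ and
\[
\|F(u)-F(v)\|_N\lesssim(\|u\|_{S\cap L}+\|v\|_{S\cap L})^{2\alpha}\|u-v\|_{S\cap L}.
\]

{\rm(iv)} Let $1<a_i,b_i<\infty$, and let $(\nu,\frac1a,\frac1b)$ be the combination of $(\nu_i,\frac1{a_i},\frac1{b_i})$, $i=1,2$, with weights $\vartheta_1,\vartheta_2>0$, $\vartheta_1+\vartheta_2=1$. Then
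\[
\||\pt_x|^\nu h\|_{L^a_xL^b_t}\lesssim\prod_{i=1,2}\||\pt_x|^{\nu_i}h\|_{L^{a_i}_xL^{b_i}_t}^{\vartheta_i}.
\]

{\rm(v)} Each real $u_0\in\La$ generates a unique maximal solution to \eqref{gKdV} which lies in $C(I;\La)\cap S(I)\cap L(I)$ on compact intervals $I$. If $u_0\notin\mathcal S_+$, then $\|u\|_{S([0,T])}\to\infty$ as $T$ increases to the maximal existence time.
\end{proposition}

For \eqref{NLS} we start from the Fefferman--Stein inequality
\[
\|e^{-it\pt_x^2}f\|_{L^{3r}_{t,x}}\lesssim\|f\|_{\hat L^r},\qquad \tfrac43<r<\infty;
\]
see \cite{F,G}. Interpolating the case $3r=5\alpha-4$ with the Strichartz estimate $L^2\to L^4_tL^\infty_x$ gives the bound $\La\to L^p_tL^q_x$. Combining these bounds with the dual of the case $r=\alpha'$ and the Christ--Kiselev lemma \cite{CK}, we obtain
\begin{equation}\label{Sch}
\Big\|e^{-it\pt_x^2}f+\int_{t_0}^te^{-i(t-t')\pt_x^2}G\,dt'\Big\|_{L^\infty_t\La\cap L^{3\alpha}_{t,x}\cap L^p_tL^q_x}
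\lesssim\|f\|+\|G\|_{L_{t,x}^{\frac{3\alpha}{2\alpha+1}}}.
\end{equation}

To treat both equations at once, we let $E(t)$ be the free group, $X$ the solution space and $W$ the space measuring size:
\[
(E,X,W)=\begin{cases}(A(t),\ S\cap L,\ S)&\text{for \eqref{gKdV}},\\
(e^{-it\pt_x^2},\ L^{3\alpha}_{t,x},\ L^p_tL^q_x)&\text{for \eqref{NLS}}.\end{cases}
\]

\begin{lemma}\label{profile}
Consider either equation. Let $a\in[-\infty,\infty)$ and $\phi\in\La$, with $\phi$ real for \eqref{gKdV}. There is a unique maximal solution $\Psi$ on an interval $(a,T^*)$ such that $\Psi\in X((a,T))$ for all $T<T^*$ and $E(-t)\Psi(t)\to\phi$ in $\La$ as $t\downarrow a$. Put $\Lambda=\|\Psi\|_{W((a,T^*))}$. If $\Psi$ scatters forward, then $\Lambda<\infty$. There is $\eta_0>0$ such that $\Lambda\lesssim\|\phi\|$ whenever $\|\phi\|\le\eta_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{local} (ii), (iii), or by \eqref{Sch} and H\"older's inequality, the Duhamel map is a contraction in a small ball of $X(I)$ whenever the free wave is small in $X(I)$. The same estimates bound the solution in $W(I)$ and give the limits of $E(-t)\Psi(t)$ at the ends of $I$. The smallness holds on $(a,T)$ for $T$ near $a$, and on $(a,\infty)$ for small $\phi$. If $\Psi$ scatters forward, it holds for $E(t-T)\Psi(T)$ on $(T,\infty)$ for large $T$. Uniqueness follows by subdividing time into intervals on which two given solutions are small in $X$.
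\end{proof}

The next lemma transfers properties of free waves to solutions.

\begin{lemma}\label{pieces}
Let $u$ solve \eqref{gKdV} on $I=[0,T]$, with $\|u(0)\|\le M$ and $\|u\|_{S(I)}\le K$. Extend $u$ continuously to $\R$ by free waves on both sides of $I$. Then
\begin{equation}\label{apriori}
\|u\|_{L^\infty_t\La}+\|u\|_{S\cap L}+\|F(u)\|_{N(I)}\le C(M,K).
\end{equation}
For each $\eps>0$ there are a partition of $\R$ into at most $m(\eps,M,K)$ intervals $I^k$, and real functions $f^k$ with $\|f^k\|\le C(M,K)$, such that
\[
\Big\|u-\sum_k\one_{I^k}A(t)f^k\Big\|_S\le\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{lattice}, we can cut $I$ into $m\le1+(K/\delta)^q$ intervals $I^k$ with $\|u\|_{S(I^k)}\le\delta$. Let $t_k$ be the left endpoint of $I^k$ and $f^k=A(-t_k)u(t_k)$. Proposition \ref{local} gives
\[
\|u-A(t)f^k\|_{L^\infty_t(I^k;\La)\cap S(I^k)\cap L(I^k)}\lesssim\delta^{2\alpha}\|u\|_{L(I^k)}.
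\]
Fixing a small $\delta$ and iterating in $k$ proves \eqref{apriori}. Now let $\delta\to0$. By \eqref{lattice}, the total error in $S$ is $\lesssim_{M,K}m^{1/p}\delta^{2\alpha}\lesssim_K\delta^{2\alpha-2}$, which tends to zero. There is no error on the two half-lines outside $I$.
\end{proof}

\subsection{Tiles and frames}

A \emph{tile} is a quadruple $\Gamma=(\lambda,\kappa,t_0,x_0)\in2^\Z\times[0,\infty)\times\R^2$. It describes a wave packet centered at $(t_0,x_0)$, with frequency $\lambda\kappa$ and frequency width $\lambda$. With $c=\max(1,3\kappa)$, the coordinates of the tile are
\[
s=c\lambda^3(t-t_0),\qquad y=\lambda(x-x_0)+3\kappa^2\lambda^3(t-t_0).
\]
For $R\ge1$, let $Q_R=\{|s|\le R,\ |y|\le R\}$. The corresponding set of points $(t,x)$ is the \emph{tube} $\mathcal T(\Gamma,R)$. We put
\[
\chi_{\Gamma,R}=R\lambda^{1/\alpha}\one_{\mathcal T(\Gamma,R)}.
\]
The map $u\mapsto\lambda^{-1/\alpha}u(t_0+\lambda^{-3}t,x_0+\lambda^{-1}x)$ preserves \eqref{gKdV} and the norms $S$, $L$ and $L^\infty_t\La$. It turns $\Gamma$ into the \emph{normalized} tile $(1,\kappa,0,0)$, and it turns $A(t)f$ into $A(t)f^\Gamma$, where
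\[
\widehat{f^\Gamma}(\xi)=\lambda^{1/\alpha'}e^{i(x_0\lambda\xi+t_0\lambda^3\xi^3)}\hat f(\lambda\xi).
\]
For a normalized tile, set $\theta=\kappa x+\kappa^3t$ and $\omega_\kappa(\eta)=(3\kappa\eta^2+\eta^3)/c$. Then
\begin{equation}\label{demod}
e^{-i\theta}A(t)f=\frac1{\sqrt{2\pi}}\int e^{iy\eta+is\omega_\kappa(\eta)}\hat f(\kappa+\eta)\,d\eta .
\end{equation}
The separation of another tile $\Gamma'=(\lambda',\kappa',t_0',x_0')$ from $\Gamma$ is
\[
\rho(\Gamma,\Gamma')=\Big|\log\frac{\lambda'}\lambda\Big|+\Big|\frac{\lambda'\kappa'}\lambda-\kappa\Big|+|s'|+|y'|,
\]
where $(s',y')$ are the $\Gamma$-coordinates of $(t_0',x_0')$.

\begin{lemma}\label{geom}
{\rm(i)} For a normalized tile, uniformly in $\kappa$,
\begin{equation}\label{compare}
\|h\|_{L^p(Q_R,\,dsdy)}\lesssim_R\|\one_{\mathcal T(\Gamma,R)}h\|_S\lesssim_R\|h\|_{L^q(Q_R,\,dsdy)}.
\end{equation}
{\rm(ii)} If $\rho(\Gamma,\Gamma')\le B$, then $\chi_{\Gamma',R}\le\chi_{\Gamma,R'}$ for some $R'=R'(B,R)$.
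\end{lemma}

\begin{proof}
(i) We have $dsdy=c\,dtdx$. The sections of the tube at fixed $x$ have length at most $6R/c^2$, and its projection to the $x$-axis has length at most $4Rc$. Apply the Cauchy--Schwarz inequality in $t$ for the first bound, and in $x$ for the second.

(ii) Normalize $\Gamma$. Then $\lambda'\sim_B1$, $c'\sim_Bc$ and $|(\lambda'\kappa')^2-\kappa^2|\lesssim_Bc$. On $\mathcal T(\Gamma',R)$ we have $|t-t_0'|\lesssim1/c$ and $|x-x_0'+3(\lambda'\kappa')^2(t-t_0')|\lesssim1$. Hence $|s-s'|+|y-y'|\lesssim_{B,R}1$ there.
\end{proof}

\begin{definition}\label{frame}
Let $\{f_n\}$ be a bounded sequence of real functions in $\La$. A \emph{frame} is a sequence of tiles $\Gamma_n=(\lambda_n,\kappa_n,t_n,x_n)$, defined along a subsequence, such that:
\begin{itemize}
\item either $\kappa_n\equiv0$ \emph{(type I)} or $\kappa_n\to\infty$ \emph{(type II)};
\item the $s$-coordinate $a_n$ of the time $t=0$ has a limit $a\in[-\infty,\infty]$;
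\item $h_n=f_n^{\Gamma_n}$ satisfies $\hat h_n(\kappa_n+\cdot)\rightharpoonup\hat\psi$ weakly in $L^{\alpha'}$ for some $\psi$.
\end{itemize}
We call $\psi$ the \emph{profile}. The \emph{nonlinear profile} $\Psi$ and its \emph{size} $\Lambda$ are given by Lemma \ref{profile}, applied to \eqref{gKdV} with $\phi=\psi$ for type I, and to \eqref{NLS} with $\phi=\beta\psi$ for type II. If $a=+\infty$, we put $\Psi=0$ and $\Lambda=0$.

A finite list of frames $\Gamma_n^1,\dots,\Gamma_n^m$ along a common subsequence is \emph{orthogonal} if $\rho(\Gamma_n^j,\Gamma_n^k)\to\infty$ whenever $j<k$.
\end{definition}

Profiles of type I are real. Any sequence of tiles becomes a frame after we pass to a subsequence and, if $\kappa_n$ is bounded, replace $\kappa_n$ by $0$. By Lemma \ref{geom} (ii), this replacement costs only a larger $R$ in $\chi_{\Gamma_n,R}$.

All that we need about $\ell$ is the following lemma, proved in the appendix.

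\begin{lemma}\label{ell}
{\rm(i)} The functional $\ell$ is finite and continuous on $\La$. It depends only on $|\hat f|$, and $\ell(f^\Gamma)=\ell(f)$ for every tile $\Gamma$.

{\rm(ii)} Let $\psi$ be the profile of a frame. With $\iota=1$ for type I and $\iota=2$ for type II, we have along the frame
\[
\iota\|\psi\|^{\alpha'}\le\liminf_{n\to\infty}\|f_n\|^{\alpha'},\qquad \iota\,\ell(\psi)^\sigma\le\liminf_{n\to\infty}\ell(f_n)^\sigma .
\]
\end{lemma}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Three tools}

\begin{proposition}[Decoupling]\label{dec}
If $f_n\in B_M$, then the profiles of an orthogonal list of frames satisfy $\sum_j\|\psi^j\|^{\alpha'}\le M^{\alpha'}$.
\end{proposition}

\begin{proposition}[Concentration on tubes]\label{tubes}
For all $M$ and $K$ there is an integer $R$ with the following property. If $u$ solves \eqref{gKdV} on $I=[0,T]$, with $\|u(0)\|\le M$ and $\|u\|_{S(I)}\le K$, then there are tiles $\Gamma^1,\dots,\Gamma^R$ and a function $e\ge0$ such that
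\[
|u|\le\max_{j\le R}\chi_{\Gamma^j,R}+e\quad\text{on }I\times\R,\qquad\|e\|_S\le1.
\]
\end{proposition}

\begin{proposition}[Limit on one tube]\label{limit}
Let $u_n$ solve \eqref{gKdV} on $I_n=[0,T_n]$, with $u_n(0)=f_n\in B_M$ and $\|u_n\|_{S(I_n)}\le K$. Let $\Gamma_n$ be a frame whose nonlinear profile scatters forward, and let $\Lambda$ be its size. Then, along a subsequence, for every $R\geq1$,
\[
\limsup_{n\to\infty}\|\min(|u_n|,\chi_{\Gamma_n,R})\|_{S(I_n)}\le C\Lambda,
\]
where $C$ depends only on $\alpha$.
\end{proposition}

\subsection{Existence of a non-scattering profile}

The following statement involves neither $\ell$ nor minimality.

\begin{theorem}\label{bad}
Every sequence $f_n\in B_M\setminus\mathcal S_+$ has a frame whose nonlinear profile does not scatter forward.
\end{theorem}

\begin{proof}
Suppose that all nonlinear profiles scatter forward, so that every frame has finite size.

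\emph{Step 1: the large profiles.} Consider orthogonal lists all of whose profiles have norm greater than $\eta_1=\eta_0\min(1,1/\beta)$. By Proposition \ref{dec}, their length is bounded. Choose a longest one, $\Gamma_n^1,\dots,\Gamma_n^J$ (possibly $J=0$), and pass to its subsequence. If this list is extended to an orthogonal list of length $J'$ along a further subsequence, then $\|\psi^j\|\le\eta_1$ for $j>J$, by maximality. Since $p>\alpha'$, Lemma \ref{profile} and Proposition \ref{dec} give
\begin{equation}\label{B}
\sum_{j\le J'}\Lambda_j^p\le\sum_{j\le J}\Lambda_j^p+C\sum_{J<j\le J'}\|\psi^j\|^p\le\sum_{j\le J}\Lambda_j^p+CM^p=:B .
\end{equation}
The finite number $B$ does not depend on the extension.

\emph{Step 2: covering the solutions.} Let $K>1$ be arbitrary, and let $u_n$ be the solution with data $f_n$. By Proposition \ref{local} (v), there is $I_n=[0,T_n]$ with $\|u_n\|_{S(I_n)}=K$. Proposition \ref{tubes} provides finitely many sequences of tiles, which we turn into frames. Examine these frames one at a time, passing to subsequences. If the separation of a frame from every member of the current list tends to infinity, append it to the list. Otherwise its separation from some member is bounded, and Lemma \ref{geom} (ii) lets us discard it after enlarging $R$.

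We obtain an orthogonal extension $\Gamma_n^1,\dots,\Gamma_n^{J'}$ and a number $R$ such that, on $I_n\times\R$,
\[
|u_n|\le\max_{j\le J'}\min(|u_n|,\chi_{\Gamma_n^j,R})+e_n,\qquad\|e_n\|_S\le1.
\]

\emph{Step 3: the contradiction.} By \eqref{lattice}, Proposition \ref{limit} and \eqref{B}, along a subsequence,
\[
(K-1)^p\le\sum_{j\le J'}\limsup_{n\to\infty}\|\min(|u_n|,\chi_{\Gamma_n^j,R})\|_{S(I_n)}^p\le C^pB.
\]
Neither $B$ nor $C$ depends on $K$, so this is false for large $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $f_n\in B_M\setminus\mathcal S_+$ with $\ell(f_n)\to d_+$, and take the frame given by Theorem \ref{bad}. Then $a<+\infty$. Since the free groups preserve $|\hat f|$, we have
\begin{equation}\label{start}
\|\Psi(t)\|\to\|\phi\|,\qquad\ell(\Psi(t))\to\ell(\phi)\qquad\text{as }t\downarrow a,
\end{equation}
where $\phi$ is as in Definition \ref{frame}.

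Suppose that the frame is of type II, so that $\phi=\beta\psi$. Lemma \ref{ell} and \eqref{hyp} give
\[
\|\phi\|\le(4C_0)^{\frac1{2\alpha}}M<M,\qquad
\ell(\phi)\le2^{1-\frac1\sigma}C_0^{\frac1{2\alpha}}d_+<d_{\NLS}.
\]
By \eqref{start}, $\Psi(t)\in B_M$ and $\ell(\Psi(t))<d_{\NLS}$ for $t$ near $a$. Thus $\Psi$ scatters, a contradiction.

Hence the frame is of type I, and Lemma \ref{ell} gives $\psi\in B_M$ and $\ell(\psi)\le d_+$. If $a$ is finite, put $u_c=\Psi(a+\cdot)$. Then $u_c(0)=A(a)\psi$ lies in $B_M\setminus\mathcal S_+$. So $\ell(u_c(0))=d_+$, and (a) holds.

If $a=-\infty$, put $u_c=\Psi(t_1+\cdot)$ for some $t_1<T^*$. Then $u_c(0)\notin\mathcal S_+$, and $u_c$ scatters backward to $A(t_1)\psi$. To obtain (b), it remains to show that $\ell(\psi)\ge d_+$. If $\|\psi\|<M$, then $\Psi(t)\in B_M\setminus\mathcal S_+$ for $t$ near $-\infty$, and \eqref{start} gives the claim. If $\|\psi\|=M$, then uniform convexity of $L^{\alpha'}$ shows that $h_n\rightharpoonup\psi$ converges strongly. In this case $\ell(\psi)=\lim\ell(h_n)=d_+$. \qed

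\subsection{Proof of Theorem \ref{main2}}

Apply Theorem \ref{bad} to $f_n\notin\mathcal S_+$ with $\|f_n\|\to\widetilde d$. For type II we would have $\|\phi\|\le(4C_0)^{\frac1{2\alpha}}\widetilde d<\widetilde d_{\NLS}$, and $\Psi$ would scatter by \eqref{start}. So the frame is of type I, and $\|\psi\|\le\widetilde d$. Since $\|\Psi(t)\|\ge\widetilde d$ for all $t$, \eqref{start} gives $\|\psi\|=\widetilde d$. Define $u_c$ as above. \qed

\section{Decoupling inequality}\label{sec:dec}

\begin{proof}[Proof of Proposition \ref{dec}]
We argue by duality. For $g^j\in C_c(\R)$, set
\[
\gamma_n^j(\xi)=(\lambda_n^j)^{-1/\alpha}g^j(\xi/\lambda_n^j-\kappa_n^j),\qquad
G_n(\xi)=\sum_je^{i(x_n^j\xi+t_n^j\xi^3)}\gamma_n^j(\xi).
\]
Then $\int\hat f_nG_n\to\sum_j\int\hat\psi^jg^j$. So it suffices to prove that, along a subsequence,
\begin{equation}\label{dual}
\limsup_{n\to\infty}\int|G_n|^\alpha\le D:=\sum_j\int|g^j|^\alpha .
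\end{equation}
Let $w_n=(\sum_j|\gamma_n^j|^\alpha)^{1/\alpha}$, so that $\int w_n^\alpha=D$. H\"older's inequality on the set $\{w_n>0\}$ gives
\[
\int|G_n|^\alpha\le D^{1-\frac\alpha2}\Big(\int|G_n|^2w_n^{\alpha-2}\Big)^{\frac\alpha2}.
\]
Expand the square. Since $\alpha<2$, the diagonal terms contribute at most $D$.

Consider a cross term with $j<k$. By scaling we may assume $\lambda_n^j=1$, and we use the variable $\eta=\xi-\kappa_n^j$. Up to a constant of modulus one, the term equals
\[
\int e^{-i(y_n'\eta+s_n'\omega_{\kappa_n^j}(\eta))}g^j(\eta)\,b_n(\eta)\,d\eta,\qquad b_n=\overline{\gamma_n^k}\,w_n^{\alpha-2},
\]
where $(s_n',y_n')$ are the $\Gamma_n^j$-coordinates of $(t_n^k,x_n^k)$.

Put $\delta_n^l=|\log\lambda_n^l|+|\lambda_n^l\kappa_n^l-\kappa_n^j|$. Along a subsequence, each $\delta_n^l$ is bounded or tends to infinity, and each $\gamma_n^l$ converges locally in measure as a function of $\eta$. The limit is zero if $\delta_n^l\to\infty$. Since $b_n$ is a continuous function of the $\gamma_n^l$, it also converges locally in measure, to some $b$. Moreover, $|b_n|\le w_n^{\alpha-1}$ is bounded in $L^{\alpha'}$. Therefore $g^jb_n\to g^jb$ in $L^1$.

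If $\delta_n^k\to\infty$, then $b=0$. Otherwise $|s_n'|+|y_n'|\to\infty$ by orthogonality. The largest coefficient of the polynomial phase then tends to infinity, so the exponential tends to zero weak-$*$ in $L^\infty$ by van der Corput's lemma. In both cases the cross term tends to zero, and \eqref{dual} follows.
\end{proof}

\section{Concentration on tubes}\label{sec:tubes}

\subsection{A refined Stein--Tomas estimate}

Let $b=\frac{3\alpha}{3\alpha-2}$ and $k=\alpha'/b\in(1,2)$, and put $\gamma=\frac2{3\alpha-2}=2-\frac2k$. We combine the Hausdorff--Young argument of \cite{F} and \cite[Lemma 2.2]{MS1} with Hedberg's proof \cite{H} of the fractional integral inequality.

\begin{lemma}\label{refined}
Let $\|f\|\le1$, with $\hat f$ supported in $[0,\infty)$, and put $g=|\hat f|^b$. Suppose that
\begin{equation}\label{flat}
\int_\tau g\le\delta|\tau|^{1-\frac1k}\qquad\text{for all }\tau\in\mathcal D.
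\end{equation}
Then $\|A(t)f\|_S\lesssim\delta^{\vartheta}$ for some $\vartheta=\vartheta(\alpha)>0$.
\end{lemma}

\begin{proof}
Write $||\pt_x|^{\frac1{3\alpha}}A(t)f|^2$ as an integral over $\xi,\eta>0$. The map $(\xi,\eta)\mapsto(\xi-\eta,\xi^3-\eta^3)$ is injective off the diagonal, with Jacobian $3|\xi^2-\eta^2|$. Since $b=(3\alpha/2)'$, the Hausdorff--Young inequality gives
\[
\|A(t)f\|_L^{2b}\lesssim\iint\frac{(\xi\eta)^{\gamma/2}g(\xi)g(\eta)}{|\xi^2-\eta^2|^\gamma}\,d\xi d\eta
\le\iint\frac{g(\xi)g(\eta)}{|\xi-\eta|^\gamma}\,d\xi d\eta .
\]
Splitting into the regions $|\xi-\eta|\sim2^j$ and using \eqref{flat}, we find
\[
\int\frac{g(\eta)}{|\xi-\eta|^\gamma}\,d\eta\lesssim\sum_{j\in\Z}\min\big(2^{j(1-\gamma)}\mathcal Mg(\xi),\ \delta2^{-j\gamma/2}\big)\lesssim\delta^{2-k}\mathcal Mg(\xi)^{k-1}.
\]
As $\|g\|_{L^k}\le1$, the maximal theorem yields $\|A(t)f\|_L^{2b}\lesssim\delta^{2-k}$.

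Finally, $S$ lies between $L$ and the norm of Proposition \ref{local} (i) with $r=\alpha$ and $a$ slightly less than $p$. Proposition \ref{local} (iv) completes the proof.
\end{proof}

\subsection{Free waves}

The next lemma adapts the argument of \cite{B}.

\begin{lemma}\label{freetubes}
For each $\eps>0$ there is an integer $R$ such that every real $f\in B_1$ satisfies $|A(t)f|\le\max_{j\le R}\chi_{\Gamma^j,R}+e$ for some tiles $\Gamma^j$ and some $e\ge0$ with $\|e\|_S\le\eps$.
\end{lemma}

\begin{proof}
Since $|A(t)f|\le2|A(t)f^+|$, we may work with $f^+$. A sum of boundedly many functions $\chi_{\Gamma,R}$ is bounded by their maximum after $R$ is enlarged.

\emph{Step 1: decomposition in frequency.} Fix $\delta>0$, and define $H$ by $H^{1-k}=\delta/2$. Suppose that $g=|\widehat{f^+}|^b$ violates \eqref{flat} on $\tau$. Let $\tau^*$ be the part of $\tau$ where $g\le H|\tau|^{-1/k}$. Then
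\[
\int_{\tau\setminus\tau^*}g\le(H|\tau|^{-1/k})^{1-k}\int g^k\le\frac\delta2|\tau|^{1-\frac1k}.
\]
Hence $\int_{\tau^*}g\ge\frac\delta2|\tau|^{1-1/k}$, and $\|g\|_{L^k(\tau^*)}\ge\delta/2$ by H\"older's inequality. Remove the part of $\widehat{f^+}$ on $\tau^*$ and repeat. After at most $(2/\delta)^k$ steps, we reach
\[
f^+=\sum_jf_j+f_*,\qquad|\hat f_j|\le H^{1/b}|\tau_j|^{-1/\alpha'}\one_{\tau_j},
\]
where $\tau_j\subset[0,\infty)$ are dyadic and $f_*$ satisfies \eqref{flat}. By Lemma \ref{refined}, we can fix $\delta$ so that $\|A(t)f_*\|_S\le\eps/4$. It remains to cover each $A(t)f_j$ by boundedly many tubes, up to an arbitrarily small error.

\emph{Step 2: decomposition in space-time.} By scaling, assume $\tau_j=[\kappa,\kappa+1)$. Implicit constants may now depend on $H$. Fix $r\in(8/5,\alpha)$. For $\delta_1>0$, Proposition \ref{local} (i) gives
\[
\|\min(|A(t)f_j|,\delta_1)\|_S\le\delta_1^{1-r/\alpha}\|A(t)f_j\|_{L^{5r/2}_xL^{5r}_t}^{r/\alpha}\lesssim\delta_1^{1-r/\alpha},
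\]
which is as small as we wish.

By \eqref{demod}, $|A(t)f_j|$ is bounded and Lipschitz in the coordinates $(s,y)$ of $(1,\kappa,0,0)$, uniformly in $\kappa$. Take a maximal family of disjoint translates of $Q_1$ centered at points where $|A(t)f_j|>\delta_1$. By the Lipschitz bound and \eqref{compare}, the $S$ norm of $A(t)f_j$ on each corresponding tube is bounded below in terms of $\delta_1$ and $H$. By \eqref{lattice}, the number of these tubes is therefore bounded in terms of $\delta_1$ and $H$. The doubled tubes cover $\{|A(t)f_j|>\delta_1\}$, and $|A(t)f_j|\lesssim1$ on them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tubes}]
Lemma \ref{pieces} gives $|u|\le\sum_{k\le m}|A(t)f^k|+e_0$ with $\|e_0\|_S\le1/2$, where $m$ and $\|f^k\|$ are bounded in terms of $M$ and $K$. Apply Lemma \ref{freetubes} to a fixed multiple of each $f^k$, so that each error is at most $1/(2m)$, and enlarge $R$.
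\end{proof}

\section{Passing from gKdV to the limit equation}\label{sec:limit}

We prove Proposition \ref{limit}. If $a=+\infty$, the tube eventually misses $I_n\times\R$, so let $a<+\infty$. Extend $u_n$ as in Lemma \ref{pieces} and normalize the tiles, keeping the names $u_n$ and $I_n$. Then \eqref{apriori} holds uniformly in $n$, and
\begin{equation}\label{duh}
u_n(t)=A(t)h_n+\mu\int_{-\infty}^tA(t-t')\pt_x\big(\one_{I_n}F(u_n)\big)\,dt'.
\end{equation}
In the variable $s$, the interval $I_n$ is $J_n=[a_n,b_n]$. We may assume that $b_n\to b\in[a,\infty]$, and we put $J=(a,b)$. For type II we may assume $\kappa_n\ge1$. Local convergence will always refer to the coordinates $(s,y)$.

\subsection*{Step 1: local compactness}

Write $u_n=2\Re(e^{i\theta_n}V_n)$, where $V_n=e^{-i\theta_n}u_n^+$. We claim that $\{V_n\}$ is precompact in $L^2(Q_R)$ for every $R$.

First consider free waves $e^{-i\theta_n}A(t)g_n^+$ with $g_n$ bounded in $\La$. They are given by \eqref{demod}, with integration over $\eta>-\kappa_n$. Let $B\ge1$. The parts with $|\eta|\le B$ are uniformly bounded and uniformly Lipschitz, hence precompact. On each of the intervals $\{\eta>B\}$ and $\{-\kappa_n<\eta<-B\}$, the function $\omega_{\kappa_n}$ is monotone and $|\omega_{\kappa_n}'|\ge|\eta|$. By Plancherel's theorem in $s$ and H\"older's inequality, the square of the $L^\infty_yL^2_s$ norm of the remaining part is at most
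\[
C\int_{|\eta|>B}\frac{|\hat g_n(\kappa_n+\eta)|^2}{|\eta|}\,d\eta\lesssim B^{-2/\alpha'}.
\]
So these free waves are precompact in $L^2(Q_R)$. They remain so after multiplication by indicator functions of time intervals.

The projection $u\mapsto u^+$ is bounded on $S$, because the Hilbert transform is bounded on $L^p_x(L^q_t)$. By Lemma \ref{pieces} and \eqref{compare}, $V_n$ is therefore within $C_R\eps$ in $L^2(Q_R)$ of a sum of boundedly many such terms. As $\eps$ is arbitrary, the claim follows.

Along a subsequence, we thus have
\[
V_n\to v\quad\text{in }L^2_{\loc}\text{ and weak-$*$ in }L^\infty_s\La .
\]

\subsection*{Step 2: the limit equation for type I}

Here $(s,y)=(t,x)$, and $u_n\to w:=2\Re v$ in $L^2_{\loc}$. By \eqref{apriori} and weak lower semicontinuity, $w\in L^\infty_t\La\cap S\cap L$. The low frequencies of $u_n$ are bounded in $L^\infty_{t,x}$, and the high frequencies are bounded in $L^{3\alpha}_{t,x}$. Since $3\alpha>2\alpha+1$, it follows that $F(u_n)\to F(w)$ in $L^1_{\loc}$. Therefore, in the sense of distributions on $\R^2$,
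\begin{equation}\label{limI}
\pt_tw+\pt_x^3w=\mu\one_J\pt_xF(w).
\end{equation}

\subsection*{Step 3: the limit equation for type II}

In this case \eqref{compare} bounds $u_n$ only in $L^p_{\loc}$, and $p<2\alpha+1$. We gain integrability by taking a difference over half a wavelength. Let $\tilde u_n(t,x)=u_n(t,x+\pi/\kappa_n)$, and set
\[
z_n=\tfrac12e^{-i\theta_n}(u_n-\tilde u_n),\qquad G_n=\tfrac12e^{-i\theta_n}\big(F(u_n)-F(\tilde u_n)\big).
\]
Both $u_n$ and $\tilde u_n$ solve \eqref{gKdV} on $I_n$ and the free equation elsewhere. Subtracting and changing variables, we obtain the exact equation
\begin{equation}\label{zeq}
\pt_sz_n+i\pt_y^2z_n+\frac1{3\kappa_n}\pt_y^3z_n=\frac\mu3\one_{J_n}\Big(i+\frac1{\kappa_n}\pt_y\Big)G_n .
\end{equation}

Recall the inequality $\|f(\cdot+\delta)-f\|_{L^r}\lesssim\delta^\nu\||\pt_x|^\nu f\|_{L^r}$ for $0<\nu<1$. Since $dsdy=3\kappa_n\,dtdx$, it gives
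\[
\|z_n\|_{L^{3\alpha}(\R^2,\,dsdy)}\lesssim\|u_n\|_L\lesssim1 .
\]
Moreover, $|G_n|\lesssim(|u_n|+|\tilde u_n|)^{2\alpha}|z_n|$. By \eqref{compare} and H\"older's inequality, $G_n$ is bounded in $L^r_{\loc}$, where
\[
\frac1r=\frac45+\frac1{3\alpha}<1 .
\]

Put $U_n=2\Re(e^{i\theta_n}v)$. The translation by $\pi/\kappa_n$ changes the sign of $e^{i\theta_n}$ and shifts $y$ by $o(1)$. So Step 1 shows that $u_n-U_n\to0$ and $\tilde u_n+U_n\to0$ in $L^2_{\loc}$. Because $\theta_n=\kappa_ny-\frac23\kappa_n^2s$, the Riemann--Lebesgue lemma gives
\[
z_n=v+e^{-2i\theta_n}\bar v+o(1)\rightharpoonup v .
\]
In particular, $v\in L^{3\alpha}(\R^2)$.

Since $F$ is odd and continuous, and $|U_n|\le2|v|$, the difference $G_n-e^{-i\theta_n}F(U_n)$ tends to zero locally in measure. Both terms are bounded in $L^{r}_{\loc}$ for some $r>1$, so the difference tends to zero in $L^1_{\loc}$.

The $C^1$ function $F(2\cos\theta)$ has an absolutely convergent Fourier series $\sum_mA_me^{im\theta}$. By \eqref{C0},
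\[
A_1=\frac{2^{2\alpha+1}}{2\pi}\int_0^{2\pi}|\cos\theta|^{2\alpha+2}\,d\theta=3\beta^{2\alpha}.
\]
Using the Riemann--Lebesgue lemma again, we get
\[
e^{-i\theta_n}F(U_n)=|v|^{2\alpha+1}\sum_mA_me^{im\arg v}e^{i(m-1)\theta_n}\rightharpoonup3\beta^{2\alpha}|v|^{2\alpha}v .
\]
We can now pass to the limit in \eqref{zeq}. The function $w:=\beta v$ lies in $L^\infty_s\La\cap L^{3\alpha}_{s,y}$ and satisfies, in the sense of distributions on $\R^2$,
\begin{equation}\label{limII}
i\pt_sw-\pt_y^2w=-\mu\one_J|w|^{2\alpha}w .
\end{equation}

\subsection*{Step 4: identification of the limit}

In both cases $w\in X(\R)$. By Proposition \ref{local} (ii), (iii), or by \eqref{Sch}, the Duhamel integral from $-\infty$ of the right side of \eqref{limI} or \eqref{limII} is continuous with values in $\La$, and tends to zero as $s\to-\infty$. Its difference from $w$ is a solution of the free equation in $L^\infty_s\La$, so it equals $E(s)\tilde\phi$ for some $\tilde\phi\in\La$. Thus $w$ is a solution on $J$, and
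\[
E(-s)w(s)\to\tilde\phi\qquad\text{as }s\to-\infty\text{ and as }s\downarrow a.
\]
We show that $\tilde\phi$ is the function $\phi$ of Definition \ref{frame}.

Let $g\in C_c^\infty(\R)$. For type I we assume that $g$ is supported in $(0,\infty)$; this is enough because $\phi$ and $\tilde\phi$ are real. Define $g_n$ by $\hat g_n=g(\cdot-\kappa_n)$. For large $n$, we have $\xi\sim c_n$ on the support of $\hat g_n$. Put
\[
k_n=|\pt_x|^{-\frac1{3\alpha}}\pt_xg_n,\qquad\nu=1-\frac1{3\alpha}=\frac2{q_1}-\frac1{p_1}.
\]
For $s=c_nt<0$, \eqref{duh} and \eqref{apriori} give
\[
|\langle A(-t)u_n(t)-h_n,g_n\rangle|\lesssim\|A(t')k_n\|_{L^{p_1}_xL^{q_1}_{t'}((-\infty,t))}.
\]
For $t'<t$, the phase $x\xi+t'\xi^3$ has second derivative $\gtrsim|s|$ in absolute value on the support of $\hat k_n$. Van der Corput's lemma yields $|A(t')k_n|\lesssim c_n^\nu|s|^{-1/2}$.

On the other hand, $0<\frac1{p_1}<\frac14$ and $\frac1{p_1}+\frac1{q_1}<\frac12$. So Proposition \ref{local} (i) applies to $(\vartheta p_1,\vartheta q_1)$ for some $\vartheta<1$, and gives
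\[
\|A(t')k_n\|_{L^{\vartheta p_1}_xL^{\vartheta q_1}_{t'}}\lesssim c_n^{\nu-\nu/\vartheta}.
\]
When we interpolate these two bounds by H\"older's inequality, the powers of $c_n$ cancel. In terms of $V_n$, the result is
\[
\Big|\int\big(e^{-is\omega_{\kappa_n}(\eta)}\hat V_n(s,\eta)-\hat h_n(\kappa_n+\eta)\big)\overline{g(\eta)}\,d\eta\Big|\lesssim|s|^{-\frac{1-\vartheta}2},
\]
uniformly in large $n$. Here $\omega_{\kappa_n}=\eta^3$ for type I, and $\omega_{\kappa_n}\to\eta^2$ locally uniformly for type II. Average over $s\in[-T-1,-T]$, let $n\to\infty$, and then let $T\to\infty$. This shows that $\tilde\phi=\phi$.

By the uniqueness in Lemma \ref{profile}, $w=\Psi$ on $J$. Hence $\|w\|_{W(J)}\le\Lambda$.

\subsection*{Step 5: the bound on the tube}

For type I, $\one_{I_n}\min(|u_n|,R)\to\one_J\min(|w|,R)$ in $L^q(Q_R)$ by bounded convergence. The proposition follows from \eqref{compare}.

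For type II, we have
\[
\one_{J_n}\one_{Q_R}\min(|u_n|,R)\le\one_{J_n}\one_{Q_R}\min(2|V_n|,R)\to h:=\one_J\one_{Q_R}\min(2|v|,R)
\]
in $L^q$. By \eqref{compare}, it suffices to bound the $S$ norm of $h$, regarded as a function of $(t,x)$. Since $s=(y-x)/\kappa_n$, the change of variables $(t,x)\mapsto(s',y)$ with $s'=-x/\kappa_n$ shows that this norm equals
\[
3^{-1/q}\|h(s'+y/\kappa_n,y)\|_{L^p_{s'}L^q_y}.
\]
The sheared functions converge to $h$ in $L^q(\R^2)$, and their supports stay bounded. So the last expression tends to $3^{-1/q}\|h\|_{L^p_sL^q_y}\le2\Lambda/\beta$. This proves Proposition \ref{limit}. \qed

\appendix
\section{On the generalized Morrey norm}

We prove Lemma \ref{ell}. The embedding \eqref{emb} is known (see \cite{BV,MS2}), and the use of local $L^2$ norms under weak convergence comes from \cite{MS2}.

(i) The invariances are clear from the definition, because $\lambda$ is dyadic. Let $\|f\|=1$ and $g=|\hat f|^2$. The average $g_\tau$ of $g$ over $\tau$ is at most $\min(\mathcal Mg(\xi),|\tau|^{-2/\alpha'})$ for every $\xi\in\tau$. Hence
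\begin{align*}
\Sigma(f,\zeta)&=\int\sum_{\tau\ni\xi}|\tau|^{\frac\sigma{\alpha'}-1}g_\tau^{\sigma/2}\,d\xi\\
&\le\int\sum_{j\in\Z}\min\big(2^{j(\frac\sigma{\alpha'}-1)}(\mathcal Mg)^{\frac\sigma2},\,2^{-j}\big)\,d\xi
\lesssim\int(\mathcal Mg)^{\frac{\alpha'}2}\lesssim1,
\end{align*}
since $\sigma>\alpha'>2$. Thus
\begin{equation}\label{emb}
\sup_\zeta\Sigma(f,\zeta)^{1/\sigma}\lesssim\|f\| .
\end{equation}
Each $\Sigma(\cdot,\zeta)^{1/\sigma}$ is a norm, so $|\ell(f_1)-\ell(f_2)|\lesssim\|f_1-f_2\|$.

(ii) The first inequality follows from weak lower semicontinuity of the $L^{\alpha'}$ norm on $[-R,R]$. For type II we also use that $|\hat h_n|$ is even and that the windows $\pm[\kappa_n-R,\kappa_n+R]$ are eventually disjoint.

For the second inequality, let $\Sigma_R$ be the part of $\Sigma$ coming from intervals $\tau\subset[-R,R]$ with $|\tau|\ge1/R$. Each interval of $\mathcal D+\zeta$ is covered by two dyadic intervals $\tau'$ of the same length, and each $\tau'$ is used at most twice. If $\tau$ is omitted from $\Sigma_R$, then $|\tau'|<1/R$ or the concentric triple of $\tau'$ is not contained in $[-R,R]$. Since $\Sigma(\psi,0)<\infty$, we obtain
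\[
\Sigma_R(\psi,\zeta)\ge\ell(\psi)^\sigma-\eps_R\quad\text{for all }\zeta,\qquad \eps_R\to0\ \text{ as }R\to\infty .
\]

For intervals $\tau\subset[-R,R]$, we have
\[
\|\hat h_n(\kappa_n+\cdot)\|_{L^2(\tau)}^2\ge\|\hat\psi\|_{L^2(\tau)}^2-2\Big|\int_\tau\big(\hat h_n(\kappa_n+\cdot)-\hat\psi\big)\overline{\hat\psi}\Big| .
\]
The last term tends to zero uniformly in $\tau$, because the functions $\one_\tau\hat\psi$ form a precompact set in $L^2$. The number of terms in $\Sigma_R$ is bounded in terms of $R$. Consequently, the intervals inside $[\kappa_n-R,\kappa_n+R]$ contribute at least $\ell(\psi)^\sigma-\eps_R-o(1)$ to $\Sigma(h_n,\zeta)$, uniformly in $\zeta$.

For type II the reflected window contributes at least this amount as well, since $|\hat h_n|$ is even and reflection maps $\mathcal D+\zeta$ to $\mathcal D-\zeta$ up to endpoints. Take the infimum over $\zeta$, let $n\to\infty$, and then let $R\to\infty$. \qed

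\end{document}
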